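\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{axiom}{\sc Axiom}
\newtheorem{defn}{\sc Definition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{cor}{\sc Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{\bf The Empirical Content of Bayesian Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Can ordinary choice data refute the claim that a decision maker is being
persuaded? I consider an analyst who sees how often each action is taken at
finitely many menus and prices, but does not see the state. I prove an
analogue of the Sonnenschein--Mantel--Debreu theorem: every positive
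stochastic choice function is the unique optimal outcome of a single finite
persuasion game. So is every finite set of positive market shares, at
arbitrary prices with four or more actions and at generic prices with three.
With two actions this fails, as demand can swing upward only logarithmically
many times. I then give a sharp test for the case in which the decision
maker's payoffs and prior are known, and a necessary and sufficient condition
on generic pairwise choices for the case in which the sender's payoffs do not
depend on the state.
\end{abstract}

\pagebreak

\section{Introduction}

The model of \cite{KG} is widely used to describe how platforms, advertisers,
and experts steer choices by controlling information. \cite{Mensch} shows how
to test it when the analyst knows the prior and the payoffs of the decision
maker (DM), and sees her choices state by state. As he notes, such data are
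hard to come by outside the laboratory. Field data usually record only how
often each option was chosen, from which menu, and at which prices. He leaves
open whether marginal frequencies can be used to test how the DM's information
was generated. In this paper, I show that in general they cannot, and I
identify three settings in which they can.

The analyst observes finitely many decision problems, each consisting of a
menu and a price for each action, together with the frequency of each choice.
He asks whether one state space, one prior, and one pair of utility functions
can explain all of the observations, with the sender choosing his signal
optimally in each. To keep indifference from doing the work, I require the
sender's optimum to be unique.

My main result (Theorem \ref{main}) is that this hypothesis is essentially
irrefutable. If only the menu varies, any positive frequencies can be
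explained, even when every subset of the actions is observed. If prices vary
too, the same holds for menus of four or more actions, and for menus of three
actions at generic prices. A fully Bayesian consumer with quasilinear utility,
facing one optimizing sender, can thus display any pattern of violations of
regularity, stochastic transitivity, and the law of demand. The number of
states needed is linear in the size of the dataset.

This is not simply a consequence of having many free parameters. With the same
freedom over states, priors, and payoffs, exogenous information still implies
random utility, and rational inattention still implies the law of demand.
Indeed, persuasion itself is refutable when there are only two actions. There,
however large the state space, the number of times that demand can rise across
a given band is at most logarithmic in the ratio of the price range to the
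smallest price step. This order is sharp (Theorem \ref{two}).

The proof of the main result exploits the shadow prices of the DM's obedience
constraints. Almost all of the probability is placed on one state, in which
the two players have opposed interests. What the sender can recommend there
is determined by how he allocates some rare states with high stakes. With
three or more actions, the shadow prices can be made to differ by orders of
magnitude across observations. Each observation can then be given its own rare
states, which the sender reallocates at that observation alone.

I then ask which further assumptions restore a test. If the DM's payoffs and
prior are known, the frequencies must satisfy the cycle inequalities of random
utility, relaxed by an amount that depends on the halfspace depth of her payoff
distribution (Theorem \ref{depth}). This rejects data that are consistent with
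her merely being informed, and so supplies a testable implication of the kind
that Mensch asks for. Dependence on her payoffs is unavoidable, since for some
known DMs every dataset can still be approximated (Corollary \ref{known}).
Finally, if the sender's payoffs are state-independent, generic pairwise
choices are consistent with persuasion if and only if they satisfy a one-sided
form of moderate stochastic transitivity (Theorem \ref{transparent}). That test
requires no knowledge of the states, the prior, or the DM's payoffs.

\section{Related Literature}

The closest paper is \cite{Mensch}, who characterizes persuasion using
state-dependent stochastic choice data. His analysis follows the revealed
preference tests of \cite{CM}, \cite{CD}, and \cite{Denti}, which use the same
kind of data. \cite{Rehbeck} and \cite{DELZ} drop the observation of the
state. They characterize the action frequencies that a DM with a given utility
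and prior can display under \emph{some} information structure, but do not
require that structure to be optimal for anyone.

\cite{Jak21} axiomatizes persuasion from the sender's preferences over
information structures and the receiver's signal-contingent choices.
\cite{Jak24} shows that the parameters of the model are identified from the
receiver's choices over a rich domain of menus of acts. In those papers, as in
\cite{Lu}, the analyst knows the state space and what each option delivers in
each state. Here an action is just a label with a price, as is usual in the
study of discrete choice.

Theorem \ref{main} belongs with the ``anything goes'' results of \cite{Sonn},
\cite{Mantel}, and \cite{Debreu} for excess demand, and of \cite{BS} and
\cite{LT} for backward induction. It is known that Bayesian inference can
generate context effects \citep{Kam08,Nat19}, and that it is very permissive
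when the signal may vary freely with the frame \citep{Saf}. The difficulty here
is that the signal is not free. At every observation it must be the unique
optimum, among all signals, of the same objective.

I use the linear programming formulation of persuasion and its dual
\citep{BM,Kol}. One step of the main proof uses the fact that every stochastic
choice function is a signed mixture of rankings, due to \cite{Saito} and
\cite{DY}. Choosing multipliers one at a time, each large relative to its
predecessors, is familiar from proofs of the theorem of \cite{Afriat}.

\section{Preliminaries}

The set of actions is $X=\{1,\dots,n\}$. A \emph{design} is a finite list of
observations $t=1,\dots,T$, each with a menu $A_t\subset X$ of at least two
actions and a price vector $c^t\in\R^X$. No decision problem is listed twice:
if $A_t=A_r$ and $t\neq r$, then $c^t-c^r$ is not constant on $A_t$. A menu is
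\emph{repeated} if it appears in more than one observation.

\begin{defn}
A \emph{dataset} is a design together with frequencies
$\sigma_t\in\Delta(A_t)$ for each $t$. It is \emph{positive} if
$\sigma_t(a)>0$ for all $t$ and all $a\in A_t$.
\end{defn}

A \emph{game} $(\Omega,p_0,u,v)$ consists of a finite state space, a
full-support prior, and utilities $u,v:X\times\Omega\to\R$. The sender receives
$u(a,\omega)$, and the DM receives $v(a,\omega)-c^t_a$. I write $u(\omega)$
and $v(\omega)$ for the payoff vectors in $\R^X$, $\one_a$ for the $a$th unit
vector, and $\one_S$ for the indicator vector of $S\subset X$.

As usual, signals can be taken to be recommendations. A \emph{policy} at $t$
is a distribution $\pi$ on $A_t\times\Omega$ with marginal $p_0$ on $\Omega$.
The sender solves
\begin{equation}\label{LP}
\max_\pi\ \sum_{a,\omega}\pi(a,\omega)u(a,\omega)
\end{equation}
subject to the obedience constraints
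\begin{equation}\label{obey}
\sum_\omega \pi(a,\omega)\big[v(a,\omega)-c^t_a-v(b,\omega)+c^t_b\big]\geq 0,
\qquad\forall a,b\in A_t .
\end{equation}

\begin{defn}\label{rat}
A game \emph{rationalizes} a dataset if, at each $t$, problem
(\ref{LP})--(\ref{obey}) has a unique solution, and the marginal of that
solution on $A_t$ is $\sigma_t$.
\end{defn}

For any $(\Omega,p_0,v)$ and any design, uniqueness holds for all $u$ outside
finitely many hyperplanes. A unique solution also remains the solution after
a small change in $u$. On positive data, Definition \ref{rat} is more demanding
than the nontriviality condition of \cite{Mensch}. Always recommending an
action that is optimal at the prior is obedient, so uniqueness implies that the
sender strictly gains from persuasion.

\section{Illustrative Example}

The following example shows how a sender can make demand move up and down with
the price.

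\medskip
\noindent\textbf{Example 1:} The DM decides whether to buy a good at price
$c$. If she does not, both players get $0$. If she does, the payoffs before
the price are as follows.
\[
\begin{array}{l|cccc}
 & \omega^* & \omega_1 & \omega_2 & \omega_3\\ \hline
\text{prior} & 0.7 & 0.1 & 0.1 & 0.1\\
\text{DM's value } v & 8 & 0 & 13 & -30\\
\text{sender's payoff } u & -1 & 20 & -5 & -1
\end{array}
\]
The DM's expected value is $3.9$, so for $c\geq 4$ only the recommendation to
buy needs to be made credible. The sender wants a sale in $\omega_1$. To get
it, he must pool $\omega_1$ with states in which the good is worth its price,
although he dislikes sales in those states.

Let $\mu$ be the multiplier on the obedience constraint. The sender recommends
buying where $u+\mu(v-c)>0$. At each price below he randomizes in $\omega^*$,
so $\mu=1/(8-c)$, and he uses just enough of $\omega^*$ for the constraint to
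bind.
\[
\begin{array}{l|cccc}
\text{price } c & 4 & 6 & 7 & 7.5\\ \hline
\mu & 1/4 & 1/2 & 1 & 2\\
\text{other states with a sale} & \omega_1 & \omega_1 & \omega_1,\omega_2 & \omega_1,\omega_2\\
\pi(\text{buy},\omega^*) & 0.1 & 0.3 & 0.1 & 0.4\\
\text{demand} & 0.2 & 0.4 & 0.3 & 0.6
\end{array}
\]
Demand first rises, because a higher price calls for more good news. It falls
once $\mu$ is high enough for the sender to draw on $\omega_2$, and then it
rises again. $\square$

\medskip
State $\omega_2$ acts as a switch. The sender's payoff there determines when it
is used, and the DM's payoff determines how far demand then moves. One would
like to install a switch for every observation. With two actions, the obstacle
is that the only multiplier is pinned down by indifference in $\omega^*$. With
more actions, a recommendation faces several constraints, so one multiplier can
maintain the indifference while another varies as much as is needed.

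\section{Rationalization without State Data}

\subsection{A sufficient condition}

I first state the logic of Example 1 in general form. Given multipliers
$\mu^t_{ab}\geq0$ for distinct $a,b\in A_t$, define the linear functions
\[
M^t_a(w)\coloneqq\sum_{b\in A_t\setminus\{a\}}\mu^t_{ab}(w_a-w_b),
\qquad w\in\R^X .
\]
There is a \emph{common state} $\omega^*$, with payoff vectors $u^*$ and $v^*$.
Write $w^t\coloneqq v^*-c^t$. There is also a finite set $R$ of \emph{rare
states}. Each $\rho\in R$ is described by vectors $d^\rho,e^\rho\in\R^X$, and
has
\begin{equation}\label{rare}
p_0(\rho)=\epsilon,\qquad v(\rho)=v^*+d^\rho/\epsilon,\qquad
u(\rho)=u^*+e^\rho/\epsilon .
\end{equation}

\begin{proposition}\label{suff}
Take a positive dataset, and suppose that the following hold at each $t$.
\begin{enumerate}[(i)]
\item $u^*_a+M^t_a(w^t)$ is the same for all $a\in A_t$.
\item For each $\rho\in R$, the function $a\mapsto e^\rho_a+M^t_a(d^\rho)$ has
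a unique maximizer $a_t(\rho)$ in $A_t$.
\item For all distinct $a,b\in A_t$, the vector
\[
O^{t,a}\coloneqq\sigma_t(a)w^t+\sum_{\rho:\,a_t(\rho)=a}d^\rho
\]
satisfies $O^{t,a}_a\geq O^{t,a}_b$, with equality if $\mu^t_{ab}>0$.
\item There is $z\in A_t$ such that $\mu^t_{az}>0$ and $w^t_a\neq w^t_z$ for
all $a\in A_t\setminus\{z\}$.
\end{enumerate}
Then the game on $\{\omega^*\}\cup R$ defined by (\ref{rare}) rationalizes the
dataset for all sufficiently small $\epsilon>0$.
\end{proposition}

Conditions (i) and (ii) say that the sender is willing to randomize in the
common state and nowhere else. Condition (iii) is obedience together with
complementary slackness. Condition (iv) makes the binding constraints determine
the randomization. None of the four involves $\epsilon$.

\subsection{Main Theorem}

\begin{defn}
A design is \emph{admissible} if no two-action menu is repeated, and the
actions can be numbered so that, in each repeated three-action menu, the price
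difference between the two lowest-numbered actions takes a different value at
each observation of that menu.
\end{defn}

In particular, a design is admissible in each of these cases:
\begin{enumerate}
\item No menu is repeated. This includes the classical domain of stochastic
choice, in which all menus are observed and there are no prices.
\item Every repeated menu has at least four actions. Prices are arbitrary.
\item Every repeated menu has at least three actions, and the prices avoid
finitely many hyperplanes.
\end{enumerate}
Let $D\coloneqq\sum_t(|A_t|-1)$ be the number of free frequencies in the data.

\begin{theorem}\label{main}
Every positive dataset on an admissible design is rationalized by a game with
at most $2D+n+2$ states. The game can be chosen so that, at every observation,
each available action is strictly optimal for the DM in some state, and the
DM's expected payoff equals her payoff without information.
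\end{theorem}

The proof constructs the objects in Proposition \ref{suff}. In the common
state, $v^*_a=\Lambda^a$ for a large number $\Lambda$, and $u^*=-v^*$. In each
menu, the highest-numbered action $z$ is the DM's choice at the prior, and
every other recommendation leaves her indifferent to $z$. There are two kinds
of rare states.

A \emph{ranking state} is one where the sender's preferences are so strong that
he recommends his favorite available action whatever the multipliers are.
Although probabilities must be nonnegative, the DM's payoffs in these states
can have either sign. Ranking states therefore enter obedience as a
\emph{signed} mixture of rankings, and such mixtures can be adjusted separately
for each menu. This suffices when no menu is repeated.

Ranking states cannot distinguish two observations of the same menu. For that,
I use \emph{switches}: states whose recommendation changes at just one
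observation of the menu. The observations are put in order, and a multiplier
grows rapidly along the order. The switch for observation $t$ relaxes the
corresponding constraint slightly at the prices $c^t$, and tightens it at all
later prices. Before $t$, the multiplier is too small for the sender to bear
the cost of using the switch. After $t$, using it would be counterproductive.

\medskip
\noindent\textbf{Remark 1:} The prediction does not rest on selecting the
sender's preferred equilibrium. Since each action is strictly optimal in some
state, full disclosure satisfies all obedience constraints strictly. By mixing
a little of it into the optimal policy, the sender can approach the value of
(\ref{LP}) however the DM breaks ties. Every equilibrium therefore attains that
value and generates the observed frequencies.

\medskip
\noindent\textbf{Remark 2:} Positivity cannot simply be dropped. Suppose that
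$a$ is always chosen over $b$, $b$ over $b'$, and $b'$ over $a$, with no prices.
Obedience implies that the DM is indifferent among the three at the prior. The
sender could then have induced either action in each pair, so uniqueness gives
a strict cycle in his expected payoffs. Of course, every dataset is a limit of
positive ones.

\subsection{Identification}

Theorem \ref{main} also limits what can be learned by an analyst who takes
persuasion for granted. Given positive data, consider a new menu or price
vector that keeps the design admissible. Every positive vector of frequencies
at the new problem is predicted by some game that fits the old data exactly.
Nor can the data show that the DM benefits from the sender's advice, since they
are always consistent with her gaining nothing.

These conclusions can persist even when the DM's side of the game is known.

\begin{cor}\label{known}
For each admissible design and each $\gamma>0$, there is a single triple
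$(\Omega,p_0,v)$ with the following property. Every dataset on the design is
within $\gamma$, in each frequency, of one that is rationalized by
$(\Omega,p_0,u,v)$ for some $u$.
\end{cor}

\section{Two Actions}

I now show that the exclusion of repeated two-action menus is needed. As in
Example 1, the DM either buys a good or does not. The analyst observes prices
$c_1<\dots<c_T$, with $T\geq2$, and purchase frequencies
$s_t\in[\eta,1-\eta]$, where $0<\eta<1/2$. Let
\[
Q\coloneqq\frac{c_T-c_1}{\min_t(c_{t+1}-c_t)} .
\]
For $0<\alpha<\beta<1$, the number of \emph{upward swings} across
$[\alpha,\beta]$ is the largest $N$ for which there are observations
$j_1<t_1<\dots<j_N<t_N$ with $s_{j_k}\leq\alpha$ and $s_{t_k}\geq\beta$ for
all $k$.

\begin{theorem}\label{two}
\begin{enumerate}[(i)]
\item If some game rationalizes the data, then for all $0<\alpha<\beta<1$,
\[
N\leq 1+\frac{2}{\beta-\alpha}\left(2+\frac{\ln(Q/\eta)}{\ln\theta}\right),
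\qquad\text{where }\theta\coloneqq
\min\left\{\frac\beta\alpha,\frac{1-\alpha}{1-\beta}\right\}.
\]
\item If $c_t=1-\eta^t$ for all $t$, then every sequence of frequencies in
$[\eta,1-\eta]$ is rationalized by some game.
\end{enumerate}
\end{theorem}

The bound does not depend on the number of states. For instance, demand that
alternates $0.1,0.9,0.1,\dots$ over $26$ equally spaced prices has $13$ swings,
while the bound is less than $12.3$. That dataset, and every dataset near it,
refutes persuasion. In part (ii), $Q\leq\eta^{-T}$, and there can be
$\lfloor T/2\rfloor$ swings when $\eta\leq\min\{\alpha,1-\beta\}$. So the order
$\ln Q$ cannot be improved.

The reason for the bound is that each swing forces the multiplier to grow by a
fixed factor. In any one state, the sender's payoff and the obedience term can
then be comparable in size for only logarithmically many swings. Yet each swing
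requires the recommendation to change in states of total probability at least
$\beta-\alpha$.

\section{Known Receiver Preferences}

Suppose now, as in \cite{Rehbeck} and \cite{DELZ}, that the analyst knows
$(\Omega,p_0,v)$ but sees only marginal frequencies. There are no prices, so I
index observations by their menus. By Corollary \ref{known}, any test with power
must use some feature of the DM's payoffs. The feature I use is
\[
\tau\coloneqq\min\Big\{p_0\big(\{\omega:\ell\cdot v(\omega)\leq0\}\big):\
\ell\in\R^X,\ \textstyle\sum_a\ell_a=0\Big\}.
\]
This is the halfspace depth \citep{Tukey} of complete indifference in the
distribution of her payoff differences. It is small exactly when some lottery
over actions is strictly better for her than another with high probability.

\begin{axiom}[No Frequent Cycles (NFC)]
Let $A_1,\dots,A_k$ be observed menus, and let $a_1,\dots,a_{k+1}$ be actions
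with $a_{k+1}=a_1$, such that $a_i$ and $a_{i+1}$ are distinct elements of $A_i$
for each $i\leq k$. Then
\[
\sum_{i=1}^k\sigma_{A_i}(a_i)\leq k-\tau .
\]
\end{axiom}

\begin{theorem}\label{depth}
If $(\Omega,p_0,u,v)$ rationalizes the dataset for some $u$, then NFC holds.
The bound is sharp: for each $k\geq3$ and $\tau_0\in(0,1)$, there are games with
$\tau\geq\tau_0$ in which the sum along a cycle of $k$ pairwise menus is
arbitrarily close to $k-\tau_0$.
\end{theorem}

Random utility implies the same inequalities with $1$ in place of $\tau$.
Theorem \ref{depth} also explains why the proof of Theorem \ref{main} uses a
lopsided payoff distribution: a nearly deterministic cycle requires $\tau$ to
be nearly zero.

\medskip
\noindent\textbf{Example 2:} Suppose that $v(\omega)$ is symmetrically
distributed around zero. The DM is indifferent at the prior, so any frequencies
whatever are consistent with obedience. But $\tau\geq1/2$, so persuasion
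requires
\[
\sigma_{\{1,2\}}(1)+\sigma_{\{2,3\}}(2)+\sigma_{\{1,3\}}(3)\leq 5/2 .
\]
A violation is thus evidence about how her information was chosen, and not
about how she used it. $\square$

\section{Transparent Motives}

Lastly, let the DM's side of the game be unknown again, but suppose that the
sender has \emph{transparent motives} \citep{LR}, so that $u(a,\omega)=u(a)$.
The analyst observes all two-action menus, without prices. Write $\sigma(a,b)$
for the frequency with which $a$ is chosen from $\{a,b\}$. Call such a dataset
\emph{generic} if it is positive and the numbers $\sigma(a,b)$ are distinct
across ordered pairs.

\begin{axiom}[One-Sided Moderate Transitivity (OMT)]
There is a linear order $\succ$ on $X$ such that
\begin{equation}\label{omt}
a\succ b\succ b'\implies
\sigma(b',a)\geq\min\{\sigma(b',b),\sigma(b,a)\}.
\end{equation}
\end{axiom}

Moderate stochastic transitivity imposes this inequality whenever both terms on
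the right are at least one half; see \cite{HN}. OMT instead imposes it on the
chains that run against the order $\succ$, whatever their frequencies.

\begin{theorem}\label{transparent}
A generic pairwise dataset is rationalized by a game with transparent motives
if and only if it satisfies OMT. The sender utilities that occur in such games
are exactly those that represent a linear order satisfying (\ref{omt}).
\end{theorem}

Necessity has a simple explanation. Evidence that persuades the DM to take $a$
over $b'$ must persuade her either to take $a$ over $b$, or to take $b$ over
$b'$.\footnote{In the language of risk measurement, this is the quasiconvexity
of the buffered probability of exceedance \citep{MU}.} The substance of the
theorem is that nothing else is implied. In particular, pairwise data can
restrict the sender's ranking, but say nothing about the intensity of his
preferences.

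OMT is demanding when there are many actions. Draw the frequency for each pair
independently and uniformly. For a fixed order, each triple violates
(\ref{omt}) with probability $1/3$, and a Latin square supplies
$\lfloor n/3\rfloor^2$ triples with no pair in common. So OMT holds with
probability at most $n!\,(2/3)^{\lfloor n/3\rfloor^2}$, which tends to zero. By
Theorem \ref{main}, the same data are rationalized with probability one if the
sender's payoffs may depend on the state.

\section{Discussion and Extensions}

\subsection{Comparison with other models of information}

Suppose that the states, prior, and payoffs are unrestricted, as in Theorem
\ref{main}. If the DM's signal is exogenous and ties are broken by a fixed
order, each posterior determines a ranking. Her choices across menus then
follow a random utility model, and must satisfy the inequalities of
\cite{Falmagne}. If she instead acquires information at an additive cost that
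does not depend on prices, each of two observed policies on the same menu must
be at least as good as the other at its own prices. Adding the two inequalities
gives the law of demand,
\[
\sum_{a\in A_t}\big(\sigma_t(a)-\sigma_r(a)\big)(c^t_a-c^r_a)\leq0 .
\]
Both restrictions disappear when a sender chooses the signal. On an admissible
design, positive frequencies can therefore reject these two models in favor of
persuasion, but never the reverse.

\subsection{Remaining cases}

I do not know whether the condition on prices in three-action menus can be
removed. Theorem \ref{main} also concerns finite datasets, and does not assert
that a demand function can be matched on a continuum of prices. The conditions
in Theorems \ref{two}(i) and \ref{depth} are necessary, and are not claimed to
be sufficient; both use uniqueness of the sender's optimum. A characterization
of transparent motives for larger menus is open.

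\section{Conclusion}

Without data on states or restrictions on payoffs, Bayesian persuasion can
explain essentially any finite record of choices among three or more options.
Varying menus and prices does not help, however many observations are
collected. An empirical test must therefore rely on something more. Observing
the state, as in \cite{Mensch}, is one possibility. The results above provide
three others: varying the price in a binary decision, knowing the distribution
of the DM's payoffs, and assuming that the sender cares only about her action.

\pagebreak
\appendix

\begin{center}
\section*{Appendix: Proofs}
\end{center}

\section{Proofs from Section 5}

\subsection{Proof of Proposition \ref{suff}}

Take $\epsilon>0$ such that $\epsilon|R|$ is less than every observed
frequency, and fix $t$. Define a policy $\pi$ that recommends $a_t(\rho)$ in
each rare state $\rho$, and has
\[
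\pi(a,\omega^*)=\sigma_t(a)-\epsilon\,|\{\rho:a_t(\rho)=a\}|>0 .
\]
Its marginals are $\sigma_t$ and $p_0$. By (\ref{rare}),
$\sum_\omega\pi(a,\omega)(v(\omega)-c^t)=O^{t,a}$. So $\pi$ is obedient by
(iii).

Let $L(a,\omega)\coloneqq u(a,\omega)+M^t_a(v(\omega)-c^t)$. By (i),
$L(a,\omega^*)$ does not depend on $a$. Moreover,
\[
L(a,\rho)=L(a,\omega^*)+\big[e^\rho_a+M^t_a(d^\rho)\big]/\epsilon ,
\]
so by (ii), $\pi$ recommends only maximizers of $L(\cdot,\omega)$. For any
obedient $\pi'$,
\[
\sum\pi' u\ \leq\ \sum\pi' L\ \leq\ \sum\pi L\ =\ \sum\pi u .
\]
The first inequality uses obedience and $\mu^t\geq0$, and the final equality
uses (iii). Hence $\pi$ is optimal.

If $\pi'$ is also optimal, both inequalities are equalities. The second implies
that $\pi'=\pi$ in all rare states. The first implies, by (iv), that the
constraint for $(a,z)$ binds under $\pi'$ for each $a\neq z$. It also binds under
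$\pi$. Subtracting gives
$[\pi'(a,\omega^*)-\pi(a,\omega^*)](w^t_a-w^t_z)=0$. So the policies agree at
$(a,\omega^*)$ for all $a\neq z$, and therefore everywhere. $\square$

\subsection{Proof of Theorem \ref{main}}

Let $\mathcal A$ be the set of observed menus. For a linear order $\succ$ on
$X$, let $\chi_\succ(A,a)$ equal $1$ if $a$ is the $\succ$-best element of
$A$, and $0$ otherwise. The following lemma is the signed representation of
\cite{Saito} and \cite{DY}. I include a short proof.

\begin{lemma}\label{span}
The vectors $\chi_\succ$ span the space $E$ of real arrays
$(Y(A,a))_{A\in\mathcal A,\,a\in A}$ for which $\sum_{a\in A}Y(A,a)$ does not
depend on $A$.
\end{lemma}

\begin{proof}
Each $\chi_\succ$ lies in $E$. Let $h$ be orthogonal to all of them. Fix
$S\in\mathcal A$ and distinct $a,b\in S$. Compare two orders that put
$X\setminus S$ first and $a,b$ next, and differ only by exchanging $a$ and $b$.
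This gives
\[
\sum_{A\in\mathcal A:\ \{a,b\}\subset A\subset S}\big[h(A,a)-h(A,b)\big]=0 .
\]
By induction on $|S|$, each $h(S,\cdot)$ equals a constant $h_S$.
Orthogonality to any one $\chi_\succ$ gives $\sum_Sh_S=0$. Hence $h$ is
orthogonal to $E$.
\end{proof}

Number the actions as in the definition of admissibility. Whenever a menu $A$
is under discussion, $z=z(A)$ denotes its highest-numbered action.

\medskip
\noindent\textbf{Step 1: The common state.} Let $v^*_a=\Lambda^a$ and
$u^*=-v^*$. The proof imposes finitely many requirements on $\Lambda$, each of
which holds for all sufficiently large $\Lambda$. The first is that $v^*_a$ and
each $w^t_a$ be strictly increasing in $a$. Define the \emph{baseline}
multipliers by
\[
\mu^t_{az}=\frac{v^*_z-v^*_a}{w^t_z-w^t_a}>0\qquad(a\in A_t\setminus\{z\}),
\]
with all others equal to zero. They satisfy
\begin{equation}\label{tie}
M^t_z=0,\qquad M^t_a(w^t)=v^*_a-v^*_z\quad\text{for all }a\in A_t ,
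\end{equation}
which implies condition (i) of Proposition \ref{suff}. Condition (iv) holds as
well. I use the baseline multipliers for menus that are not repeated.

For each repeated menu $A$, Steps 2 and 3 modify the multipliers, preserving
(\ref{tie}) and (iv), and construct \emph{switches}. A switch consists of an
observation $t$ of $A$, distinct actions $a,b\in A$, and a vector $d\in\R^X$.
I say that it moves from $b$ to $a$ at $t$. Two properties are required.

\begin{enumerate}
\item[(S1)] For each such switch,
$(M^t_a-M^t_b)(d)>(M^r_a-M^r_b)(d)$ at every $r\neq t$ whose menu is repeated
and satisfies $\{a,b\}\subset A_r\subset A$.
\item[(S2)] Let $Z^{t,a}$ be $\sigma_t(a)w^t$, plus the vectors of the switches
that move to $a$ at $t$, minus the vectors of those that move from $a$ at $t$.
If $\mu^r_{ab}>0$ at some observation $r$ of $A$, then $Z^{t,a}_a-Z^{t,a}_b$ is
the same at all observations $t$ of $A$.
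\end{enumerate}

\medskip
\noindent\textbf{Step 2: Repeated menus with three actions.} Write
$A=\{a,a',z\}$, and let $t,r$ range over the observations of $A$. I construct
$M^t_a$ and a switch from $z$ to $a$ at each $t$. The construction is then
carried out separately with $a$ and $a'$ exchanged.

Let $\phi_t=c^t_a-c^t_{a'}$ and $\psi_t=c^t_a-c^t_z$. By admissibility, the
$\phi_t$ are distinct. Choose $\delta>0$ such that
$\delta<\sigma_t(a)(\phi_r-\phi_t)$ whenever $\phi_r>\phi_t$. For numbers
$K_r>0$ and $m_r$, define
\[
F(t,r)\coloneqq K_r\big[\delta-\sigma_t(a)(\phi_r-\phi_t)\big]
+m_r\big[\delta-\sigma_t(a)(\psi_r-\psi_t)\big].
\]
Provisionally set every $m_r=1$. I claim that the $K_r$ can be chosen so that
\begin{equation}\label{F}
F(t,t)>F(t,r)\qquad\text{for all }r\neq t .
\end{equation}
Choose them in increasing order of $\phi$. If $\phi_r<\phi_t$, then (\ref{F})
holds once $K_t$ is large relative to $K_r$, since $F(t,t)=(K_t+1)\delta$. If
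$\phi_r>\phi_t$, it holds once $K_r$ is large relative to $K_t$, since the
coefficient on $K_r$ is negative. Each inequality is thus a lower bound on
whichever number is chosen later, which proves the claim. These choices do not
involve $\Lambda$.

Now keep the $K_t$ fixed, and set
\[
M^t_a(w)=K_t(w_a-w_{a'})+m_t(w_a-w_z),\qquad
m_t=\frac{v^*_z-v^*_a+K_t(w^t_a-w^t_{a'})}{w^t_z-w^t_a}.
\]
Then (\ref{tie}) holds. Since $z>a,a'$, we have $m_t\to1$ as
$\Lambda\to\infty$. So for large $\Lambda$, each $m_t$ is positive and
(\ref{F}) still holds.

The switch from $z$ to $a$ at $t$ has vector
$d^t=\delta\one_a-\sigma_t(a)w^t$. Then $Z^{t,a}=\delta\one_a$, which gives
(S2). Using $w^t=w^r+c^r-c^t$ and (\ref{tie}),
\[
(M^r_a-M^r_z)(d^t)=\sigma_t(a)(v^*_z-v^*_a)+F(t,r).
\]
No proper subset of $A$ is a repeated menu, so (\ref{F}) gives (S1).

\medskip
\noindent\textbf{Step 3: Repeated menus with at least four actions.} Let $y$
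be the second-highest action of $A$, and let $B=A\setminus\{y,z\}$, so that
$|B|\geq2$. For observations $t$ of $A$ and $b\in B$, set
\[
\zeta^t_b\coloneqq\frac{w^t_y-w^t_b}{w^t_z-w^t_y}.
\]
These numbers are positive and tend to zero as $\Lambda\to\infty$.

I first show that the vectors $\zeta^t\in\R^B$ are distinct for large $\Lambda$.
Let $t\neq r$ and $h=w^t-w^r=c^r-c^t$. Then $\zeta^t_b=\zeta^r_b$ if and only if
\[
h_y-h_b=(h_z-h_y)\zeta^r_b .
\]
If $h_z=h_y$, this fails for some $b$, because $h$ is not constant on $A$. If
$h_z\neq h_y$, the right side is nonzero and tends to zero, while the left side
does not depend on $\Lambda$. So it fails for all large $\Lambda$. This is the
last requirement on $\Lambda$, which is now fixed for all menus.

Choose $\lambda\in\R^B$ with positive entries such that the numbers
$\kappa_t\coloneqq\lambda\cdot\zeta^t>0$ are distinct. Define
\[
g_t(w)\coloneqq\sum_{b\in B}\lambda_b(w_y-w_b)+\kappa_t(w_y-w_z).
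\]
Then $g_r(\one_y)>0$ and
\begin{equation}\label{g}
g_r(w^t)=(\kappa_t-\kappa_r)(w^t_z-w^t_y).
\end{equation}
Let $M^t_y$ be its baseline value plus $K_tg_t$, with $K_t>0$ to be chosen, and
leave the other multipliers at their baseline values. All multipliers are
nonnegative. Since $g_t(w^t)=0$, (\ref{tie}) is preserved.

Since $|B|\geq2$, there is $k\in\R^X$ that vanishes outside $B$, is nonzero at
every $b\in B$, and has $\sum_{b\in B}\lambda_bk_b=0$. Thus $g_r(k)=0$ for all
$r$. For each $t$ and each $b\in A\setminus\{y\}$, introduce a switch from $b$
to $y$ at $t$, with vector
\[
d^{t,b}=\frac{\delta\one_y-\sigma_t(y)w^t}{|A|-1}+\xi^{t,b}k .
\]
Whatever the scalars $\xi^{t,b}$ are, (\ref{g}) gives
\[
(|A|-1)\,g_r(d^{t,b})
=\delta g_r(\one_y)-\sigma_t(y)(\kappa_t-\kappa_r)(w^t_z-w^t_y).
\]
Fix $\delta>0$ small enough that this is negative whenever
$\kappa_r<\kappa_t$. It is positive when $r=t$.

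For $b\in B$, choose $\xi^{t,b}$ so that $Z^{t,b}=\sigma_t(b)w^t-d^{t,b}$ has
equal coordinates at $b$ and $z$. This is possible because $k_b\neq0=k_z$. Set
$\xi^{t,z}=-\sum_{b\in B}\xi^{t,b}$, so that $Z^{t,y}=\delta\one_y$. The only
positive multipliers are those on the pairs $(y,\cdot)$ and the pairs $(b,z)$
with $b\in B$. Hence (S2) holds.

It remains to choose the $K_t$, on which none of the switch vectors depends. At
an observation $r$ of $A$, the quantity $(M^r_y-M^r_b)(d^{t,b})$ equals
$K_rg_r(d^{t,b})$ plus a term that is already fixed. Treat the menus in
increasing order of size, and the observations of each menu in decreasing order
of $\kappa$. Consider the inequality in (S1) for $d^{t,b}$ and $r$. If $A_r$ is
a proper subset of $A$, or if $A_r=A$ and $\kappa_r>\kappa_t$, then the
multipliers at $r$ are chosen before $K_t$. The inequality then holds for large
$K_t$, because $g_t(d^{t,b})>0$. If $A_r=A$ and $\kappa_r<\kappa_t$, then $K_r$
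is chosen after $K_t$. The inequality then holds for large $K_r$, because
$g_r(d^{t,b})<0$. So (S1) can be satisfied. All multipliers are now fixed.

\medskip
\noindent\textbf{Step 4: The sender's payoffs in the switches.} Each switch
becomes a rare state. Suppose that it moves from $b$ to $a$ at $t$ and has
vector $d$. Fix a linear order that puts $X\setminus A_t$ first, then $b$, then
$a$, and then the rest of $A_t$.

Set $e_a=0$. Choose $e_b$ below $(M^t_a-M^t_b)(d)$, above every right-hand side
in (S1), and different from $(M^r_a-M^r_b)(d)$ at every observation $r$ with
$a,b\in A_r$. Choose the remaining coordinates of $e$ to follow the fixed order,
with gaps so large that the terms $M^r_\cdot(d)$ affect no comparison other than
the one between $a$ and $b$.

Condition (ii) then holds for this state at every observation. The maximizer is
$a$ at $t$. At any other observation $r$ of a repeated menu, it is the best
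element of $A_r$ in the fixed order. This follows from (S1) if
$\{a,b\}\subset A_r\subset A_t$, and from the large gaps otherwise.

\medskip
\noindent\textbf{Step 5: Ranking states.} Given any vector $d$ and linear order
$\succ$, one can choose $e$ with gaps so large that the unique maximizer in (ii)
is the $\succ$-best available action at every observation. Call the result a
ranking state. First add $n$ ranking states, with arbitrary orders and vectors
$\one_1,\dots,\one_n$. For small $\epsilon$, action $a$ is strictly optimal for
the DM in the state with vector $\one_a$, at all observed prices.

Let $\tilde O^{t,a}$ be the vector in (iii), computed from the rare states
introduced so far. If $A_t$ is repeated, Step 4 shows that
$\tilde O^{t,a}-Z^{t,a}$ depends only on $A_t$ and $a$. By (S2), the difference
$\tilde O^{t,a}_a-\tilde O^{t,a}_b$ is therefore constant across the
observations of a menu whenever $(a,b)$ has a positive multiplier at one of
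them. For a menu that is not repeated, this is trivially true.

For $A\in\mathcal A$, define vectors $Y(A,a)\in\R^X$ by
\begin{align*}
Y(A,a)_b&=\min_{t:\,A_t=A}\big[\tilde O^{t,a}_a-\tilde O^{t,a}_b\big]
\qquad(a\in A\setminus\{z\},\ b\in X),\\
Y(A,z)&=Hv^*-\sum_{a\in A\setminus\{z\}}Y(A,a),
\end{align*}
where $H$ is a large number common to all menus. For each menu these vectors sum
to $Hv^*$. Choose orders whose vectors $\chi_\succ$ form a basis of $E$. By
Lemma \ref{span}, applied to each coordinate, there are $d^\succ\in\R^X$ with
\[
\sum_\succ\chi_\succ(A,a)\,d^\succ=Y(A,a)\qquad
\text{for all }A\in\mathcal A,\ a\in A .
\]
Add a ranking state with order $\succ$ and vector $d^\succ$ for each of these
orders. Then $O^{t,a}=\tilde O^{t,a}+Y(A_t,a)$.

For $a\neq z$ we have $Y(A,a)_a=0$. The definition of $Y$ thus gives
$O^{t,a}_a\geq O^{t,a}_b$, with equality whenever $\mu^t_{ab}>0$. For $a=z$,
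all multipliers vanish, and the inequalities hold for large $H$ because $z$
uniquely maximizes $v^*$ on the menu. So (iii) holds, and Proposition
\ref{suff} applies.

There are at most $D$ switches, and
$\dim E=1+\sum_{A\in\mathcal A}(|A|-1)\leq D+1$. With the $n$ additional ranking
states and the common state, the total is at most $2D+n+2$. Finally, every
constraint $(a,z)$ binds, so $z$ is optimal for the DM after every
recommendation. Her payoff therefore equals her payoff without information.
$\square$

\subsection{Proof of Corollary \ref{known}}

Choose finitely many positive datasets such that every dataset is within
$\gamma$ of one of them. Apply the construction above to each, using one
sufficiently large $\Lambda$, and let $R_j$ be the set of rare states for the
$j$th. Let $R$ be the disjoint union of the $R_j$, together with one further
state whose vector is $d=H'v^*$.

To rationalize dataset $j$, keep its multipliers and the vectors $e^\rho$ for
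$\rho\in R_j$. Make every other rare state a ranking state whose order favors
higher-numbered actions, without changing its vector $d$. These states always
receive the recommendation $z$, so they alter only $O^{t,z}$. For $H'$ large,
condition (iii) continues to hold for every $j$ and $t$. Apply Proposition
\ref{suff} with one $\epsilon$ that is small enough for all $j$. Only $u$ depends
on $j$. $\square$

\section{Proofs from Section 6}

\subsection{Proof of Theorem \ref{two}(i)}

Normalize both payoffs from not buying to zero in each state. Let $u(\omega)$
and $v(\omega)$ now denote the scalar payoffs from buying, and let
$x_t(\omega)$ be the probability of a purchase in state $\omega$ at observation
$t$. Write $V_t=\E[ux_t]$.

Consider first the observations with $c_t\geq\E v$, and suppose that they
contain $N'\geq1$ swings $j_1<t_1<\dots<j_{N'}<t_{N'}$. At these prices, the
constraint $\E[(v-c_t)x]\geq0$ implies the other obedience constraint. By linear
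programming duality, there is $\mu_t\geq0$ such that $x_t$ maximizes
$\E[(u+\mu_t(v-c_t))x]$ over all $x:\Omega\to[0,1]$, with maximum $V_t$.
Evaluating this expression at $x_r$, and using obedience at $r$, gives
$V_t\geq V_r+\mu_ts_r(c_r-c_t)$. Let $\nu_t=\mu_t/s_t$. Applying the last
inequality in both directions, we have for $t<r$
\begin{equation}\label{slope}
\nu_ts_ts_r\ \leq\ \frac{V_t-V_r}{c_r-c_t}\ \leq\ \nu_rs_ts_r .
\end{equation}
So $\nu_t$ is nondecreasing, and in particular $\mu_{t_k}\geq\mu_{j_k}$.

Next, $\mu_{t_1}>0$. Otherwise $x_{t_1}$ would be an unconstrained optimum.
Being obedient at the lower price $c_{j_1}$, it would be optimal there as well,
contradicting uniqueness. It follows that $\mu_t>0$ for all $t\geq t_1$.

Let $(t,j,r)=(t_k,j_{k+1},t_{k+1})$. The middle term of (\ref{slope}) for
$(t,r)$ is a weighted average of those for $(t,j)$ and $(j,r)$. Hence
$\nu_ts_ts_r\leq\nu_rs_j\max\{s_t,s_r\}$, which gives
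\begin{equation}\label{growth}
\nu_{t_{k+1}}\geq(\beta/\alpha)\,\nu_{t_k}.
\end{equation}

Since $\sum_k\E[x_{t_k}-x_{j_k}]\geq N'(\beta-\alpha)$, there is a state
$\omega$ for which $J=\{k:x_{t_k}(\omega)>x_{j_k}(\omega)\}$ has at least
$N'(\beta-\alpha)$ elements. Write $u,v$ for the payoffs in this state. For
each $i\in J$ we have $x_{t_i}(\omega)>0$ and $x_{j_i}(\omega)<1$, so
\begin{equation}\label{cross}
\mu_{t_i}(v-c_{t_i})\ \geq\ -u\ \geq\ \mu_{j_i}(v-c_{j_i}).
\end{equation}
Suppose that $|J|\geq2$, and let $k=\min J$ and $l=\max J$. If $v\leq c_{t_l}$,
then $\mu_{t_l}\geq\mu_{j_l}>0$ would give
\[
\mu_{t_l}(v-c_{t_l})\leq\mu_{j_l}(v-c_{t_l})<\mu_{j_l}(v-c_{j_l}),
\]
contrary to (\ref{cross}). So $v>c_{t_l}$. Combining the left inequality of
(\ref{cross}) for $k$ with the right one for $l$,
\[
\frac{\mu_{j_l}}{\mu_{t_k}}\leq\frac{v-c_{t_k}}{v-c_{j_l}}
\leq\frac{c_{t_l}-c_{t_k}}{c_{t_l}-c_{j_l}}\leq Q .
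\]
On the other hand, by (\ref{growth}),
\[
\frac{\mu_{j_l}}{\mu_{t_k}}\geq\eta\,\frac{\nu_{t_{l-1}}}{\nu_{t_k}}
\geq\eta\,(\beta/\alpha)^{l-k-1}.
\]
Since $|J|\leq l-k+1$, we obtain
\[
N'(\beta-\alpha)\leq|J|\leq2+\frac{\ln(Q/\eta)}{\ln(\beta/\alpha)} .
\]
This also holds if $|J|\leq1$.

For the observations with $c_t\leq\E v$, replace $(u,v,c,x)$ by
$(-u,-v,-c,1-x)$. This turns upward swings across $[\alpha,\beta]$ into upward
swings across $[1-\beta,1-\alpha]$, and the same argument applies. At most one
swing has $c_{j_k}<\E v<c_{t_k}$. Adding the three counts gives the bound.
$\square$

\subsection{Proof of Theorem \ref{two}(ii)}

I apply Proposition \ref{suff}, with $z$ the action of not buying. Every vector
has coordinate zero at $z$, so I give only the coordinate for buying. Let
$v^*=1$ and $u^*=-1$, so that the coordinate of $w^t$ is $\eta^t$. Put the
multiplier $\eta^{-t}$ on the recommendation to buy, and zero on the other.
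Conditions (i) and (iv) hold.

Let $y_t=s_t\eta^t$, and note that $y_{t+1}<\eta^{t+1}\leq y_t$. There are rare
states $0,1,\dots,T$. State $0$ has $d=-1$ and $e=0$, so it never leads to a
purchase. State $1$ has $d=-y_1$ and $e$ so large that it always does. State
$i\geq2$ has $d=y_{i-1}-y_i>0$ and $e=-d\,\eta^{-i+1/2}$, so it leads to a
purchase exactly at the observations $t\geq i$. All these comparisons are
strict, so (ii) holds.

The vector in (iii) for buying is $y_t-y_1+(y_1-y_t)=0$. The vector for not
buying is $(1-s_t)\eta^t-1+(y_t-y_T)=\eta^t-1-y_T<0$. So (iii) holds.
$\square$

\section{Proofs from Section 7}

Let $\pi_i$ be the optimal policy for $A_i$, and let $S$ be the set of states
with $\pi_i(a_i,\omega)>0$ for all $i$. I claim that no belief $p$ supported on
$S$ makes the DM indifferent among all actions.

Suppose that one does. For small $\epsilon>0$, modify $\pi_i$ by moving mass
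$\epsilon p(\omega)$ from $(a_i,\omega)$ to $(a_{i+1},\omega)$ in each state.
This leaves the left side of every constraint (\ref{obey}) unchanged. Since
$\pi_i$ is the unique optimum,
\[
\sum_\omega p(\omega)\big[u(a_{i+1},\omega)-u(a_i,\omega)\big]<0 .
\]
Summing over $i$ gives $0<0$, which proves the claim.

The convex hull of $\{v(\omega):\omega\in S\}$ is therefore disjoint from the
line of constant vectors. By strict separation, there is $\ell$ with
$\sum_a\ell_a=0$ and $\ell\cdot v(\omega)>0$ for all $\omega\in S$. Hence
$p_0(S)\leq1-\tau$, which is also true if $S$ is empty. Outside $S$, at least
one of the $\pi_i(a_i,\omega)$ is zero. So
\[
\sum_i\sigma_{A_i}(a_i)\leq k\,p_0(S)+(k-1)(1-p_0(S))\leq k-\tau .
\]

For sharpness, take distinct actions $a_1,\dots,a_k$ and menus
$A_i=\{a_i,a_{i+1}\}$. By Theorem \ref{main}, for small $\gamma>0$ some game
rationalizes $\sigma_{A_i}(a_i)=1-\gamma$ for all $i$. Multiply its prior by
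$1-\tau_0$. Add a state of probability $\tau_0$ in which $v=0$ and the sender's
payoff from $a_i$ is strictly decreasing in $i\leq k$. The new game has
$\tau\geq\tau_0$. The added state does not enter (\ref{obey}), so the unique
optimum recommends the sender's preferred action there and is otherwise as
before. The sum along the cycle is $(1-\tau_0)k(1-\gamma)+\tau_0(k-1)$, which
tends to $k-\tau_0$ as $\gamma\to0$. This proves Theorem \ref{depth}. $\square$

\section{Proofs from Section 8}

Taking complements, (\ref{omt}) is equivalent to
\begin{equation}\label{omt2}
a\succ b\succ b'\implies\sigma(a,b')\leq\max\{\sigma(a,b),\sigma(b,b')\}.
\end{equation}

\subsection{Proof of Theorem \ref{transparent}: Necessity}

If $u(a)=u(b)$ for distinct $a,b$, some constant recommendation is optimal in
$\{a,b\}$, contradicting uniqueness and positivity. So $u$ represents a linear
order $\succ$. Let $a\succ b$, and write $v_a=v(a,\cdot)$. Since
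$\sigma(a,b)<1$, we have $\E[v_a-v_b]<0$. Obedience of $a$ then implies
obedience of $b$, and so
\[
\sigma(a,b)=\max\big\{\E x:\ x:\Omega\to[0,1],\ \E[(v_a-v_b)x]\geq0\big\}.
\]
Let $a\succ b\succ b'$, and let $x$ attain the maximum for $(a,b')$. Then at
least one of $\E[(v_a-v_b)x]$ and $\E[(v_b-v_{b'})x]$ is nonnegative. This
gives (\ref{omt2}). $\square$

\subsection{Proof of Theorem \ref{transparent}: Sufficiency}

Let $u$ represent any order satisfying (\ref{omt2}), and number the actions so
that $u$ is decreasing. List the pairs $a<b$ as $(a_j,b_j)$, for $j=1,\dots,m$,
so that $r_j\coloneqq\sigma(a_j,b_j)$ is strictly increasing. Define
\[
S_j\coloneqq\{a_j\}\cup\{b>a_j:\sigma(a_j,b)<r_j\}.
\]
Say that a set \emph{favors} pair $i$ if it contains $a_i$ but not $b_i$, and
\emph{opposes} pair $i$ if it contains $b_i$ but not $a_i$.

The set $S_j$ favors pair $j$, and it favors no pair $i<j$. To see the latter,
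let $i<j$ and $a_i\in S_j$. If $a_i=a_j$, then $b_i\in S_j$ because $r_i<r_j$.
Otherwise $a_j<a_i<b_i$, and (\ref{omt2}) gives
$\sigma(a_j,b_i)\leq\max\{\sigma(a_j,a_i),r_i\}<r_j$. So again $b_i\in S_j$.

Choose numbers $0=P_0<r_1<P_1<r_2<\dots<P_{m-1}<r_m$. Choose $\gamma>0$ with
$\gamma<1-r_m$ and $2\gamma<r_j-P_{j-1}$ for all $j$. Then choose
$0<\theta_1<\dots<\theta_m$ with
\[
\gamma\theta_j\geq1+n\sum_{i<j}\theta_i .
\]
Finally, take $\epsilon>0$ with $m\epsilon<\gamma$ and $\epsilon n\theta_m<1$,
and set $P_m=1-m\epsilon>r_m$.

Let $G(q)$ be the integral over $[0,q]$ of the step function that equals
$\theta_j$ on $(P_{j-1},P_j]$. Let $n_j$ be the number of indices $i$ such that
$S_i$ does not oppose pair $j$, and let $q_j=r_j-\epsilon n_j$. Then
$P_{j-1}+\gamma<q_j<P_j$, so $\gamma\theta_j\leq G(q_j)\leq\theta_j$. Define
recursively
\begin{equation}\label{y}
y_j=(b_j-a_j)\,G(q_j)-\sum_{i<j:\ S_i\text{ favors pair }j}y_i .
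\end{equation}
By induction and the choice of the $\theta_j$, we have $1\leq y_j\leq n\theta_j$.

The game has $2m$ states. State $\omega_j$ has probability $P_j-P_{j-1}$ and
payoffs $v(a,\omega_j)=\theta_ja$. State $\rho_j$ has probability $\epsilon$ and
payoff vector $v(\rho_j)=(y_j/\epsilon)\one_{S_j}$.

Fix pair $j$, and let $\Gamma=v_{a_j}-v_{b_j}$ be the DM's gain from the
sender's preferred action. In $\omega_i$, it equals $-(b_j-a_j)\theta_i$. In
$\rho_i$, it is nonnegative unless $S_i$ opposes the pair, in which case it is
$-y_i/\epsilon<-n\theta_m$. Let $x$ recommend $a_j$ in each $\rho_i$ whose set
does not oppose the pair, in $\omega_1,\dots,\omega_{j-1}$, and on mass
$q_j-P_{j-1}$ of $\omega_j$. Let it recommend $b_j$ otherwise.

Then $\E x=\epsilon n_j+q_j=r_j$. Since $S_j$ favors pair $j$ and no later set
does, (\ref{y}) gives $\E[\Gamma x]=0$. Action $b_j$ is recommended only where
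$\Gamma<0$, so $x$ is obedient. The function
\[
L=1+\frac{\Gamma}{(b_j-a_j)\theta_j}
\]
vanishes at $\omega_j$. In every other state, it is positive if $x=1$ and
negative if $x=0$. Any obedient $x'$ thus satisfies
$\E x'\leq\E[Lx']\leq\E[Lx]=r_j$. Equality forces $x'=x$ outside $\omega_j$, and
then $\E x'=r_j$ forces it at $\omega_j$ too. So $x$ is the unique optimum, and
it generates the observed frequency. $\square$

\end{document}
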